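\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rd}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\title{Mass and spin of the regular solutions of gravitating Chern-Simons electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine all the masses and spins for which gravitating Chern-Simons
electrodynamics has a horizonless, geodesically complete, stationary
rotationally symmetric solution asymptotic to the BTZ metric. The known
solutions are self-dual and extreme. The new ones are not self-dual, and cover
in particular the whole non-extreme black-hole range of masses and spins.
\end{abstract}

Three-dimensional gravity with a cosmological constant $\Lambda=-l^{-2}$,
coupled to an abelian gauge field of topological mass $\mu$ \cite{DJT}, has
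particle-like solutions. These are horizonless, geodesically complete and
asymptotic to the BTZ metric \cite{BTZ}. They were found by Cl\'ement
\cite{C1,C2} and studied further in \cite{AC,SD}. All of them are self-dual
($F_{\mu\nu}F^{\mu\nu}=0$), which ties the spin to the mass: $J=-Ml$ with our
orientation. The G\"odel particles and black holes of the same theory
\cite{BBCG,ACGL} have a constant non-zero $F_{\mu\nu}F^{\mu\nu}$, and are not
asymptotic to BTZ. Andrade, Ba\~nados, Benguria and Gomberoff \cite{ABBG}
obtained an asymptotic series solution with arbitrary $M$ and $J$, and proved
that it has no regular horizon unless the field strength vanishes. To our
knowledge its interior has remained undetermined. We prove here that
self-duality is not needed for regularity. A regular stationary rotationally
symmetric solution with mass $M$, spin $J$ and non-zero field strength exists
if and only if
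\be\label{spec}
\begin{array}{ll}
Ml\geq -J & \quad(\mu l\geq 2)\,,\\[1mm]
Ml\geq -J\ \mbox{ or }\ Ml>J & \quad(0<\mu l<2)\,.
\end{array}
\ee

We begin with the reduced field equations and construct all their solutions
asymptotic to BTZ. We then rewrite the equations in a null frame, where they
have monotonic quantities which allow us to follow the solutions inwards
without solving them in closed form. We end with some remarks on regular
centres and on causality.

The action is
\be
I=-m\int\rd^3x\,\sqrt{|g|}\,(g^{\mu\nu}R_{\mu\nu}+2\Lambda)
-\frac14\int\rd^3x\,\bigl(\sqrt{|g|}\,F_{\mu\nu}F^{\mu\nu}
-\mu\,\varepsilon^{\mu\nu\rho}F_{\mu\nu}A_\rho\bigr)\,.
\ee
We take $m>0$ and $\mu>0$ (a reflection reverses $\mu$ and $J$), and choose
units such that $l=1$. Following \cite{C1}, we write the fields as
\be\label{ans}
\rd s^2=\lambda_{ab}(\rho)\,\rd x^a\rd x^b-\frac{\rd\rho^2}{R^2}\,,\qquad
R^2\equiv-\det\lambda\,,\qquad A=\psi_a(\rho)\,\rd x^a\,.
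\ee
We use the coordinates $x^\pm=(t\pm\theta)/\sqrt2$, with $\theta$ an angle,
and the matrices
\be
\eta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\eta\epsilon=\diag(-1,1)\,.
\ee
Up to a constant shift of $\psi$, which does not affect the geometry, the field
equations are \cite{C1,AC,ABBG}
\be\label{eom}
\lambda''=\frac1m\,\psi'\psi'^T\,,\qquad
\lambda\epsilon\psi'=\mu\psi\,,\qquad
(\det\lambda)''-\det\lambda'=-4\,,
\ee
where $'=\rd/\rd\rho$. The left-hand side of the last equation equals
$\det\lambda'+(\mu/m)\psi^T\epsilon\psi'$, and is a first integral of the other
two. As noticed in \cite{ABBG}, the first equation makes $k^T\lambda k$ a
convex function of $\rho$ for every constant vector $k$.

For $\psi=0$ we have the BTZ metric
\be\label{btz}
\lambda_0=2\rho\,\eta-\diag(M_+,M_-)\,,\qquad M_\pm\equiv\frac{M\mp J}{2}\,,
\ee
the non-extreme black holes corresponding to $M_\pm>0$. We say that a solution
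is asymptotic to BTZ, with mass $M$ and spin $J$, if
$\Delta\equiv\lambda-\lambda_0\to0$ for $\rho\to\infty$. We always extend it to
the largest interval $]\rho_0,\infty[$ on which it is smooth with $R>0$, and
call it {\em regular} if this horizonless spacetime is geodesically complete.
The series of \cite{ABBG} is made rigorous by the following

\medskip\noindent
{\em Lemma 1}: For each $(M_+,M_-,c)$ there is exactly one solution with
$\Delta\to0$ and $\rho^{\mu/2}\psi\to(c,0)^T$. Every solution asymptotic to BTZ
is one of these. The functions $\lambda$, $\lambda'$ and $\psi/c$ depend
continuously on the three parameters, including at $c=0$.

\medskip\noindent
{\em Proof}: Since $(\lambda\epsilon)^2=R^2$, the gauge field equation reads
\be\label{psi}
\psi'=\frac{\mu}{R^2}\,\lambda\epsilon\psi
=\Bigl[\frac{\mu}{2\rho}\diag(-1,1)+N\Bigr]\psi\,,
\ee
where $N=O(\rho^{-2})$ if $\Delta$ is bounded. The matrix $N$ is integrable, so
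by Levinson's theorem \cite{CL} (\ref{psi}) has a basis of solutions asymptotic
to $\rho^{-\mu/2}(1,0)^T$ and $\rho^{\mu/2}(0,1)^T$. By convexity,
$\Delta\to0$ requires
\be\label{int1}
\Delta(\rho)=\frac1m\int_\rho^\infty(x-\rho)\,\psi'\psi'^T\,\rd x\,.
\ee
This diverges if the growing solution is present. So
$\tilde\psi\equiv\rho^{\mu/2}\psi$ is bounded, and
\be\label{int2}
\tilde\psi(\rho)=\binom c0-\int_\rho^\infty
\diag\bigl(1,(\rho/x)^\mu\bigr)\,N\tilde\psi\,\rd x\,.
\ee
Conversely, insert (\ref{psi}) in (\ref{int1}). On a large enough ball of
bounded continuous functions $(\Delta,\tilde\psi)$ on $[\rho_1,\infty[$, the
right-hand sides of (\ref{int1}), (\ref{int2}) have Lipschitz constant
$O(\rho_1^{-1}+\rho_1^{-\mu})$, uniformly for bounded parameters. For large
$\rho_1$ they define a contraction. This gives existence, uniqueness and
continuity, and also $\Delta=O(\rho^{-\mu})$, $\Delta'=O(\rho^{-\mu-1})$. The
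function $\tilde\psi/c$ solves the linear equation (\ref{int2}) with $c$
replaced by 1, so it is continuous as well. The last equation (\ref{eom}) holds
because it holds at infinity. $\Box$

\medskip
Regularity is unaffected by the rescalings $x^\pm\to x^\pm/\kappa_\pm$,
$\rho\to\kappa_+\kappa_-\rho$ ($\kappa_\pm>0$), which act on the parameters as
$M_\pm\to\kappa_\pm^2M_\pm$, $c\to\kappa_+(\kappa_+\kappa_-)^{\mu/2}c$. For
$M_+M_-\neq0$ it therefore depends only on $\mu$, on the signs of $M_\pm$, and
on
\be
z\equiv\frac{c^2}{m\,|M_+|^{1+\mu/2}\,|M_-|^{\mu/2}}\,.
\ee
Below, ``singular'' means that the scalar curvature is unbounded within a
finite radial proper distance. Our result is the

\medskip\noindent
{\em Theorem}: Let $c\neq0$. There are finite positive constants $z_i$,
depending only on $\mu$, such that the solution of Lemma 1 behaves as follows.
\begin{itemize}
\item[(a)] For $M_-=0$ it is self-dual and regular.
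\item[(b)] For $M_->0$, $M_+\leq0$ it is regular.
\item[(c)] For $M_->0$, $M_+>0$ it is regular if $z>z_2$, and not regular if
$z<z_1$.
\item[(d)] For $M_-<0$, $M_+\leq0$ it is singular.
\item[(e)] For $M_-<0$, $M_+>0$ it is singular if $\mu\geq2$. If $\mu<2$ it is
regular for $z<z_3$, and singular for $z>z_4$.
\end{itemize}
The regular solutions in (b), (c), (e) are not self-dual. They extend to
$\rho\to-\infty$, where $F_{\mu\nu}F^{\mu\nu}$ tends to $2m(\mu^2-4)$ if
$\mu>2$, and to zero if $\mu\leq2$.

\medskip
This contains (\ref{spec}). Case (a) is Cl\'ement's solution. Indeed
\be\label{sd}
\lambda_{++}=-M_++\frac{c^2}{4m}\,\frac{\mu}{\mu+1}\,\rho^{-\mu},\quad
\lambda_{+-}=2\rho\,,\quad\lambda_{--}=0\,,\quad
A=c\,\rho^{-\mu/2}\,\rd x^+
\ee
solves (\ref{eom}), and so is the solution of Lemma 1 for $M_-=0$. From now on
we take $c>0$, which only fixes the sign of $\psi$.

To treat the other cases we introduce the inward proper distance $r$, with
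$\dot{\ }=\rd/\rd r=-R\,\rd/\rd\rho$, so that spatial infinity is at
$r\to-\infty$. The estimates on $\Delta$ give
\be\label{asy}
\lambda'\lambda^{-1}=\frac1\rho+\frac{1}{2\rho^2}\,\diag(M_+,M_-)\,\eta
+o(\rho^{-2})\,.
\ee
So there is a matrix $E$ with $E'=\frac12\lambda'\lambda^{-1}E$ and
$E/\sqrt{2\rho}\to1$. The matrix $E^{-1}\lambda\,(E^T)^{-1}$ is constant, hence
$\lambda=E\eta E^T$ and $\det E=R$. If $K\equiv E^{-1}\dot E$, then
$\dot\lambda=2EK\eta E^T$ with $K\eta$ symmetric. We may thus write
\be
K=\begin{pmatrix}h&-b/R\\-a/R&h\end{pmatrix},\qquad
\mu\psi=\sqrt{\frac{2m}{R}}\;E\binom vu\,,
\ee
and we put
\be
s\equiv\frac{ab}{R^2}\,,\qquad w\equiv\frac{uv}{R}\,.
\ee
The second equation (\ref{eom}) becomes $\dot\psi=\sqrt{2m/R}\,E\,(v,-u)^T$.
Using $\dot R=2hR$ and $K^2=2hK-\det K$, we also find
\be
\lambda''=\frac{2}{R^3}\,E\bigl[(RK\eta)\dot{\ }-2R\,(\det K)\,\eta\bigr]E^T,
\qquad\det\lambda'=-4\det K\,.
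\ee
The field equations then reduce to
\begin{align}
&\dot a=-u^2\,,\qquad\dot b=-v^2\,,\qquad
\dot u=-\mu u+\frac{av}{R}\,,\qquad\dot v=\mu v+\frac{bu}{R}\,,\label{sys}\\
&\dot h=1-h^2-s=2(1-h^2)+w\,,\qquad h^2=1+s+w\,.\label{ray}
\end{align}
Here $F_{\mu\nu}F^{\mu\nu}=8mw$, and the scalar curvature is $-6-2w$, up to the
sign convention.

From (\ref{asy}) and Lemma 1, for $r\to-\infty$,
\be
h\to-1\,,\qquad a\to M_-\,,\qquad b\to M_+\,,\qquad
v\simeq\frac{\mu c}{\sqrt{2m}}\,\rho^{-\mu/2}\,,\qquad u=o(v)\,.
\ee
So $a$ and $b$ are running values of $M_-$ and $M_+$, which decrease inwards.
Integrating the equation for $u$ from $-\infty$, we see that near infinity
$u=O(v/R)$, and that $u$ has the sign of $M_-$. In particular $w$ does not
vanish identically if $M_-\neq0$. Equations (\ref{sys}) give
\be\label{uv}
(uv)\dot{\ }=\frac{av^2+bu^2}{R}\,,
\ee
as well as the first integral
\be\label{C}
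C\equiv ab+\frac{av^2-bu^2}{2\mu}=M_+M_-\,.
\ee
Finally, $\Phi\equiv R^2(h^2-1)=ab+Ruv$ obeys
\be\label{Phi}
\dot\Phi=\dot R\,uv\,,\qquad\Phi(-\infty)=C\,.
\ee

Regularity can be read off from $h$ and $w$ alone.

\medskip\noindent
{\em Lemma 2}: (i) A solution cannot end at a finite $r$ if $h$ and $w$ remain
bounded. (ii) A solution which ends at a finite $r$ is not regular. (iii) A
solution which exists for all $r$, with $h$ tending to a finite positive limit
for $r\to+\infty$, is regular.

\medskip\noindent
{\em Proof}: (i) From (\ref{sys}),
\be\label{lin}
\ddot a=-2\mu\dot a-2wa\,,\qquad\ddot b=2\mu\dot b-2wb\,.
\ee
So $a$, $b$, $u^2$, $v^2$ stay bounded when $w$ does. If $h$ is bounded, so are
$R$ and $1/R$, and the solution can be continued.

(ii) The radial spacelike geodesics $x^a=$ const are incomplete.

(iii) Along a geodesic, $k\equiv\epsilon\lambda\,\rd x/\rd\tau$ is constant, and
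\be\label{geo}
\Bigl(\frac{\rd\rho}{\rd\tau}\Bigr)^2=-k^T\lambda k-nR^2\qquad(n=0,\pm1)\,.
\ee
By assumption $R\to\infty$, so $\rho$ ranges over the whole real line. Both $R$
and $-k^T\lambda k$ are bounded above by const$\,(1+|\rho|)$, the first because
$R'=-2h$ is bounded, the second by convexity. Hence
$|\rd\rho/\rd\tau|\leq{\rm const}\,(1+|\rho|)$. On a bounded interval of $\tau$,
$\rho$ then stays bounded, and so does $\rd x/\rd\tau$. $\Box$

\medskip
Equation (\ref{geo}) also gives the known completeness \cite{C2,AC} of
(\ref{sd}), for either sign of $M_+$. Geodesics with $k^+\neq0$ cannot approach
$\rho=0$, where $\lambda_{++}\to+\infty$, and those with $k^+=0$ obey
$|\rd\rho/\rd\tau|\leq2\rho$. Growth at large $\rho$ is bounded as in (iii).

\medskip\noindent
{\em Proof of (b)}: Wherever $a>0>b$ we may put
\be\label{polar}
u=\sqrt{2\nu a}\,\sin\frac\varphi2\,,\qquad
v=\sqrt{-2\nu b}\,\cos\frac\varphi2\,,\qquad\sigma=\sqrt{-s}\,.
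\ee
Here $\nu>0$, because the linear system for $(u,v)$ does not allow both to
vanish. Then $w=\nu\sigma\sin\varphi$, and (\ref{sys}), (\ref{ray}) become
\be\label{pend}
\begin{aligned}
\dot\sigma&=\sigma(\nu\cos\varphi-2h)\,,&\qquad
\dot\varphi&=2\sigma+(\nu-2\mu)\sin\varphi\,,\\
\dot\nu&=2\nu(\mu-\nu)\cos\varphi\,,&\dot h&=\sigma\,\Omega\,,
\end{aligned}
\ee
with
\be\label{con}
\Omega\equiv2\sigma-\nu\sin\varphi\,,\qquad
4h^2+\Omega^2=4+\nu^2\sin^2\varphi\,.
\ee
The first integral (\ref{C}) reads $C=R^2\sigma^2(\nu/\mu-1)$. The key identity,
which follows directly from (\ref{pend}), is
\be\label{lyap}
{\cal F}\equiv2h+\nu\cos\varphi\,,\qquad
\dot{\cal F}=\Omega^2+2\nu(\mu-\nu)\,.
\ee

In case (b), $b<0$ everywhere and $a>0$ near infinity. As $C\leq0$, we have
$\nu\leq\mu$. Then $\dot a\geq-2\mu a$, so that $a$ remains positive. By
(\ref{con}), $h$, $\sigma$ and $w$ are bounded. The solution therefore exists for
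all $r$, and ${\cal F}$ is non-decreasing.

We next show that $\varphi$, which starts from 0 at $r=-\infty$, stays in an
interval $]0,\pi-\delta]$ with $\delta>0$. It cannot return to 0, where
$\dot\varphi=2\sigma>0$. By (\ref{Phi}), $|h|<1$ near infinity. As long as this
holds, put $h=-\cos\chi$, with $0<\chi<\pi$ and $\chi(-\infty)=0$. From
(\ref{ray}),
\be\label{chi}
\dot\chi=\frac{\sin^2\chi+\sigma^2}{\sin\chi}\geq2\sigma\,.
\ee
So $h$ increases, and $(\chi-\varphi)\dot{\ }\geq\mu\sin\varphi$. Thus
$\chi-\varphi$ is positive and increasing, which keeps $\varphi$ away from $\pi$.
If $h$ reaches 1, it stays above 1 afterwards, since $\dot h=\sigma^2>0$ at
$h=1$. The constraint $h^2-1=\sigma(\nu\sin\varphi-\sigma)$ then shows that
$y\equiv\sigma/(\nu\sin\varphi)$ lies in $]0,1]$. From (\ref{pend}),
\be
\frac{\dot y}{y}=2\nu(1-y)\cos\varphi-2h\,,\qquad
\Bigl(\ln\tan\frac\varphi2\Bigr)^{\!\cdot}=2\nu y+\nu-2\mu\leq2\mu y\,.
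\ee
On any interval where $\varphi\geq\pi/2$ we have $\dot y\leq-2y$, so
$\ln\tan(\varphi/2)$ increases there by at most $\mu$. This proves the claim.

The orbit of (\ref{pend}) is bounded, so its limit set for $r\to+\infty$ is
compact, connected and invariant, and the monotonic function ${\cal F}$ is
constant on it (LaSalle's invariance principle). On this set $h>-1$, and by
(\ref{lyap}) $\Omega=0$ and either $\nu\equiv0$ or $\nu\equiv\mu$.

If $\nu\equiv0$, then $\sigma=0$ and $\dot\varphi=-2\mu\sin\varphi$. The only
full orbit of this equation in $[0,\pi-\delta]$ is $\varphi=0$. But
$\varphi\to0$ with $\nu<\mu$ makes $\nu$ eventually increase, contradicting
$\nu\to0$.

So $\nu\equiv\mu$. Then $\dot\varphi=\Omega=0$, $\dot h=0$ and
$\sigma=\frac\mu2\sin\varphi$, so the limit set consists of fixed points. A fixed
point with $\sigma>0$ has $2h=\mu\cos\varphi$ and $h^2=1+\sigma^2$, which
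requires $\mu>2$. The fixed point with $\sigma=0$ has $\varphi=0$, $h=1$. It
cannot be the limit if $\mu>2$, since $\dot\sigma/\sigma$ would tend to
$\mu-2>0$. The solution therefore converges to
\be\label{fix}
\begin{array}{llll}
h=1\,,&w=0\,,&\cos\varphi=1&\quad(\mu\leq2)\,,\\[2mm]
h=\sqrt{\dfrac{\mu^2+4}{8}}\,,&w=\dfrac{\mu^2}{4}-1\,,&
\cos\varphi=\dfrac{2h}{\mu}&\quad(\mu>2)\,.
\end{array}
\ee
It is regular by Lemma 2. $\Box$

\medskip\noindent
{\em Proof of (c), large $z$}: Now $C>0$, so $\nu>\mu$ wherever $a>0>b$, and
${\cal F}$ need not be monotonic. We replace it by
\be
{\cal G}\equiv{\cal F}-3(\nu-\mu)\,,\qquad
\dot{\cal G}=\Omega^2+2\nu(\nu-\mu)(3\cos\varphi-1)\,,
\ee
and consider the open set
\be\label{trap}
a>0>b\,,\qquad\cos\varphi>\frac13\,,\qquad
{\cal G}>{\cal G}_0\equiv\sqrt{4+\mu^2}+\frac\mu3\,.
\ee
A solution with $C>0$ which enters (\ref{trap}) never leaves it. Indeed, inside
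(\ref{trap}) $\nu$ decreases and ${\cal G}$ increases. So $h$, $\sigma$, $w$ are
bounded, and $\dot a\geq-2\nu a$ keeps $a$ positive. At $\cos\varphi=1/3$,
(\ref{con}) would give
\be
{\cal G}\leq\sqrt{4+\nu^2}+\frac\nu3-3(\nu-\mu)\leq{\cal G}_0\,,
\ee
which is impossible. Such a solution exists for all $r$, and $\nu\to\mu$ because
$\dot\nu\leq-\frac23\mu(\nu-\mu)$. On its limit set $\Omega=0$, so this set again
consists of fixed points, now with $\cos\varphi\geq1/3$. The point $\sigma=0$,
$h=-1$ has ${\cal G}=\mu-2<{\cal G}_0$ and is excluded. As before, the solution
converges to (\ref{fix}) and is regular.

It remains to show that (\ref{trap}) is entered. By rescaling we fix
$M_-=c^2/m=1$, so that $z\to\infty$ means $M_+\to0^+$. The solution with $M_+=0$
belongs to case (b), and has $\nu\equiv\mu$. At its limit (\ref{fix}),
$\cos\varphi>1/\sqrt2$, while ${\cal G}=2+\mu$ for $\mu\leq2$ and
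${\cal G}=\sqrt{2(4+\mu^2)}$ for $\mu>2$. The first value exceeds ${\cal G}_0$
because $\mu<24/5$, the second because $\sqrt2-1>1/3$. So this solution lies in
(\ref{trap}) at some finite $\rho$. By continuity, so do all the solutions with
small enough $M_+>0$. $\Box$

\medskip\noindent
{\em Proof of (c), small $z$}: We fix $M_\pm=1$ and let $c\to0$. Where $u,v>0$
and $h<0$, define $f=-1/h$ and
\be
\alpha=\frac{av}{Ru}\,,\qquad\beta=\frac{bu}{Rv}\,,\qquad
X=\frac f2(\alpha+\beta)\,,\qquad Y=\frac f2(\alpha-\beta)\,.
\ee
Equations (\ref{sys}) give $\dot\alpha=-w+\alpha(2\mu-2h+\beta-\alpha)$ and
$\dot\beta=-w+\beta(-2\mu-2h+\alpha-\beta)$, and $s=\alpha\beta$. With
$D=f\,\rd/\rd r$ and $\Gamma=1-f^2+X^2-Y^2$, we obtain the closed system
\be\label{blow}
\begin{aligned}
Df&=-\Gamma f\,,\qquad DY=(2-\Gamma-2X)\,Y+2\mu fX\,,\\
DX&=(2-\Gamma)\,X-(1-f^2-X^2+Y^2)+2Y(\mu f-Y)\,.
\end{aligned}
\ee
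As long as $\alpha$ and $\beta$ are finite, $u$ and $v$ stay positive. Then $w>0$,
which implies $X^2<1+Y^2$.

In the limit $c=0$ we have $a=b=1$ and $h=-\sqrt{1+R^{-2}}$. The function $R$
vanishes linearly in $r$ at the BTZ horizon, so that $\int\rd r/R$ diverges. The
ratio $T=u/v$ starts from 0 and obeys $\dot T=-2\mu T+(1-T^2)/R$, so it tends to
1 at the horizon. Hence $(f,X,Y)\to(0,1,0)$. By continuity, given $\delta>0$,
every solution with small enough $c$ has a point where $f$, $|X-1|$ and $|Y|$ are
less than $\delta$.

While $X\geq3/4$ and $f,|Y|\leq1/4$, we have $X<2$, $\Gamma>1$, and
$D|Y|\leq4\mu f-|Y|/2$. For small $\delta$ it follows that $\dot f<-1$ and
$|Y|\leq\delta\max(1,8\mu)$ for as long as $X\geq3/4$. So either the solution
ends at a finite $r$, or it reaches $X=3/4$ with $f$ and $Y$ of order $\delta$.

On the invariant line $f=Y=0$, (\ref{blow}) reduces to $DX=-(1-X)^2(1+X)$, which
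carries $X$ from $3/4$ to $-1/2$ in a finite time. For small $\delta$ our
solution follows this line, and so reaches a point where $\alpha,\beta<0$ and
$f<1$. There $a,b<0$ and $h<-1$. From then on $s>0$, so $\dot h<1-h^2$, and the
solution ends at a finite $r$. $\Box$

\medskip\noindent
{\em Proof of (d)}: By (\ref{sys}), the region
\be\label{neg}
a<0\,,\qquad b<0\,,\qquad u<0<v
\ee
is invariant for increasing $r$. In it $s>0$, $\dot v>\mu v$, and $|uv|$ increases
by (\ref{uv}). A solution which ends at a finite $r$ in this region is singular.
For if $w$ were bounded, then $R=uv/w$ would be bounded away from zero, $a$ and
$b$ would be bounded by (\ref{lin}), and $h$ by (\ref{ray}), contradicting
Lemma 2(i).

In case (d) the solution lies in (\ref{neg}) from the start. As $C\geq0$ and
$\dot R\,uv>0$ near infinity, (\ref{Phi}) gives $h<-1$ there. Then
$\dot h<1-h^2$ forces the solution to end at a finite $r$. $\Box$

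\medskip\noindent
{\em Proof of (e), $\mu\geq2$}: Near infinity $a<0<b$ and $u<0<v$. As long as
this holds, $s$ and $w$ are negative, so $|h|<1$ and $|w|<1$, and the solution
continues. Equation (\ref{chi}) holds again with $\sigma=\sqrt{-s}$, whence
$\int\sigma\,\rd r\leq\pi/2$. We now define $\varphi$ by
$\tan(\varphi/2)=-(u/v)\sqrt{-b/a}$, with $\varphi(-\infty)=0$. Since $-b/a$
decreases, (\ref{sys}) gives
\be
\dot\varphi\leq2\sigma-2\mu\sin\varphi\,,\qquad
\frac{\dot v}{v}=\mu-\sigma\tan\frac\varphi2\,.
\ee
So $\chi-\varphi$ is positive and increasing, $\tan(\varphi/2)$ is bounded, and
$v\geq{\rm const}\;{\rm e}^{\mu r}$. Also $u$ cannot vanish, as $\dot u<0$ at
$u=0$. It follows that $b=M_+-\int v^2\rd r$ reaches zero at a finite $r$. The
solution then enters (\ref{neg}) with $h<1$, and $\dot h<1-h^2$ preserves this
inequality.

Suppose that it exists for all $r$. If $h\leq\gamma$ for large $r$, with
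$0<\gamma\leq1$, then $R=O({\rm e}^{2\gamma r})$. From (\ref{uv}) and
$\dot v>\mu v$ we get, for large $r$,
\be\label{grow}
-w\geq{\rm const}\;{\rm e}^{2(\mu-2\gamma)r}
\ee
with a positive constant. Taking $\gamma=1$, we see that $-w$ is bounded away
from zero. Then $\dot h=2(1-h^2)+w$ shows that $h\leq\gamma$ eventually for some
$\gamma<1$. Now (\ref{grow}) gives $w\to-\infty$, so that eventually
$\dot h\leq-2h^2-1$, and $h$ diverges at a finite $r$. This is a contradiction.
So the solution ends in (\ref{neg}) at a finite $r$, and is singular. $\Box$

\medskip\noindent
{\em Proof of (e), $\mu<2$}: For large $z$ we fix $-M_-=c^2/m=1$ and let
$M_+\to0^+$. The solution with $M_+=0$ satisfies the open conditions (\ref{neg})
and $h<-1$ at some finite $\rho$. So do the neighbouring solutions, which are
therefore singular as in (d).

For small $z$ we fix $M_+=-M_-=1$ and let $c\to0$. With $p=av^2/R^2$ and
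$q=bu^2/R^2$, equations (\ref{sys}), (\ref{ray}) give the closed system
\be
\begin{aligned}
&\dot h=2(1-h^2)+w\,,\qquad\dot w=-2hw+p+q\,,\qquad\dot s=-4hs-p-q\,,\\
&\dot p=(2\mu-4h)\,p+2sw-w^2\,,\qquad\dot q=-(2\mu+4h)\,q+2sw-w^2\,.
\end{aligned}
\ee
At the fixed point $h=1$, $w=s=p=q=0$ the linearization is triangular, with
eigenvalues $-4$, $-2$, $-4$, $2\mu-4$, $-2\mu-4$. For $\mu<2$ this point thus has
an open basin of attraction. The solution with $c=0$, for which $R^2=4\rho^2+1$,
converges to it for $\rho\to-\infty$. By continuity so do the solutions with
small $c$, and they are regular by Lemma 2. This completes the proof of the
Theorem. $\Box$

\medskip
For $\mu>2$, the limits (\ref{fix}) are the values of $h$ and $w$ for the G\"odel
solution of \cite{BBCG}. In this sense the regular solutions of cases (b) and (c)
join a BTZ exterior to a G\"odel core, with no shell or external source. Flows
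from anti-de Sitter to G\"odel geometries have been found numerically in a
different theory, a gauged supergravity with scalar fields \cite{OC}. The Theorem
also locates the self-dual solutions on the edge of the regular family. At fixed
$M_+$ and $c\neq0$, the solution is regular for all small $M_-\geq0$, and singular
for all small $M_-<0$.

Nothing would be gained by allowing the solutions to end on a regular horizon or
at a regular centre. Horizons are excluded for $c\neq0$ by \cite{ABBG}. As for
centres, the angular momentum vector of \cite{C1} is, in matrix form, the constant
\be
{\cal J}\equiv\lambda\epsilon\lambda'-\lambda'\epsilon\lambda
-\frac\mu m\,\psi\psi^T=4\diag(-M_+,M_-)\,,
\ee
so that ${\cal J}_{\theta\theta}=2J$ and ${\cal J}_{t\theta}=-2M$. At a regular
centre $\lambda_{\theta\theta}=\lambda_{t\theta}=0$, and $\psi_\theta=0$ by
(\ref{eom}). This gives ${\cal J}_{\theta\theta}=0$ and
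${\cal J}_{t\theta}=-\lambda_{tt}\lambda_{\theta\theta}'>0$. Hence $J=0$ and $M<0$,
which is the singular case (d).

The self-dual solutions are known to contain closed timelike curves \cite{C2}.
This is in fact true of every regular solution. By convexity
$\lambda_{\theta\theta}'\leq-2$ everywhere. If $\lambda_{\theta\theta}$ remained
negative, $\rho_0$ would be finite, with
$-\lambda_{\theta\theta}\geq2(\rho-\rho_0)$. By (\ref{geo}), the null geodesics
with $k=\partial_\theta$ would then reach $\rho_0$ at a finite affine parameter.
So $\lambda_{\theta\theta}$ changes sign exactly once, and the circles of constant
$t$ and $\rho$ are timelike inside the corresponding radius.

We close with what remains open. We have not computed the constants $z_i$, nor
decided the fate of the solutions with $z_1\leq z\leq z_2$ or $z_3\leq z\leq z_4$.
This does not affect the spectrum (\ref{spec}). It is natural to conjecture that
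one may take $z_1=z_2$ and $z_3=z_4$, so that a single critical field amplitude
separates the regular solutions from the others at given mass and spin.

\begin{thebibliography}{99}
\bibitem{DJT} J. Schonfeld, Nucl. Phys. B {\bf 185} (1981) 157; S. Deser,
R. Jackiw and S. Templeton, Phys. Rev. Lett. {\bf 48} (1982) 975.
\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett.
{\bf 69} (1992) 1849.
\bibitem{C1} G. Cl\'ement, {\em Classical solutions of gravitating Chern-Simons
electrodynamics}, in {\em Geometry of Constrained Dynamical Systems}, ed.
J.M. Charap (Cambridge University Press, 1995), gr-qc/9406052.
\bibitem{C2} G. Cl\'ement, Phys. Lett. B {\bf 367} (1996) 70, gr-qc/9510025.
\bibitem{AC} K. Ait Moussa and G. Cl\'ement, {\em Topologically massive
gravito-electrodynamics: exact solutions}, gr-qc/9602034.
\bibitem{SD} S. Fernando and F. Mansouri, gr-qc/9705016; T. Dereli and
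Yu.N. Obukhov, Phys. Rev. D {\bf 62} (2000) 024013, gr-qc/0001017.
\bibitem{BBCG} M. Ba\~nados, G. Barnich, G. Comp\`ere and A. Gomberoff, {\em Three
dimensional origin of G\"odel spacetimes and black holes}, hep-th/0512105.
\bibitem{ACGL} K. Ait Moussa, G. Cl\'ement, H. Guennoune and C. Leygnac,
{\em Three-dimensional Chern-Simons black holes}, arXiv:0807.4241.
\bibitem{ABBG} T. Andrade, M. Ba\~nados, R. Benguria and A. Gomberoff, Phys. Rev.
Lett. {\bf 95} (2005) 021102, hep-th/0503095.
\bibitem{CL} E.A. Coddington and N. Levinson, {\em Theory of Ordinary Differential
Equations} (McGraw-Hill, 1955), Chap. 3, Theorem 8.1.
\bibitem{OC} E. \'O Colg\'ain, {\em Warped AdS$_3$, dS$_3$ and flows from
${\cal N}=(0,2)$ SCFTs}, arXiv:1501.04355.
\end{thebibliography}
\end{document}
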